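\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym,amsfonts}

\newcommand{\tensor}{\otimes}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\P}{{\mathbb{P}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notterm}[thm]{Notation and Terminology}

\begin{document}

\title[Syzygies of secant varieties to a curve]{A short proof of the syzygy theorem for secant varieties to a smooth curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Vermeire's theorem that $N_{3,p}$ holds for the secant variety of a smooth linearly normal curve of genus $g$ and degree at least $2g+3+p$. The proof uses nothing about the singularities of the secant variety, and applies unchanged to higher secant varieties.
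\end{abstract}

\maketitle

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed of characteristic zero. Let $C\subset\P^n$ be a smooth curve of genus $g$, embedded by the complete linear system of a line bundle $L$. Write $\Sigma_k$ for the closure of the union of the $k$-planes spanned by $k+1$ points of $C$, so that $\Sigma_0=C$ and $\Sigma_1$ is the usual secant variety. Put $V=H^0(C,L)$ and $S=\Sym V$.

Green \cite{green} proved that $C$ satisfies $N_{2,p}$ when $\deg(L)\geq 2g+1+p$. Sidman and Vermeire \cite{sidver} conjectured that $\Sigma_k$ satisfies $N_{k+2,p}$ when $\deg(L)\geq 2g+2k+1+p$. The case $k=1$ is the main theorem of Vermeire's paper \cite{vermeire}, and the general case is due to Ein, Niu and Park \cite{enp}.

\begin{remark}\label{definition}
A variety with homogeneous ideal $I\subset S$ satisfies $N_{e,p}$ (cf.\ \cite{eghp}) if
$$\Tor_i^S(S/I,\Bbbk)_j=0\qquad\text{for } 1\leq i\leq p,\quad j\neq i+e-1.$$
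For $p\geq1$, this means that $I$ has generators of degree $e$ whose first $p-1$ modules of syzygies are generated by linear syzygies. Some authors also require $S/I$ to be the full section ring. We obtain that as well, in Remark~\ref{normal}.
\end{remark}

Both earlier proofs compute cohomology on a resolution of the secant variety, and so must first control its singularities. In \cite{vermeire} the inputs are the theorem of \cite{sidver} that $\Sigma_1$ is arithmetically Cohen-Macaulay, a calculation of higher direct images from the resolution, and Green's theorem. In \cite{enp}, normality is proved by the theorem on formal functions, in an induction involving the lower secant varieties. A Du Bois type condition then reduces $N_{k+2,p}$ to a vanishing theorem on a symmetric product of $C$. Later work in higher dimensions \cite{clps} also passes through normality and the Du Bois type condition.

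Here we reprove the theorem (Theorem~\ref{main}) without any of these inputs. From \cite{enp} we take the idea of comparing $\Sigma_k$ with $\Sigma_{k-1}$, the bundles $M$ and $A$ below, and the statement of the vanishing theorem. There are two simplifications.

The first removes the study of singularities. The module $I_{\Sigma_{k-1}}/I_{\Sigma_k}$ embeds in a module of sections on the symmetric product, and polarization shows that the two agree in lowest degree. The vanishing theorem says that the larger module has a resolution which is linear for $p$ steps. In particular it is \emph{generated} in lowest degree, so the two modules are equal. The second concerns the vanishing theorem itself, which we deduce in one step from the fact that the special divisors of a given degree move in at most $g-1$ parameters.

The tools are Koszul complexes, Serre duality on $C$, base change, the K\"unneth formula and the Leray spectral sequence. We treat all $k$ at once, since the argument is the same. For Vermeire's theorem only the values $m=1,2$ are needed below.

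\section{Preliminaries}

We begin with a standard criterion for linear syzygies, a case of the Kempf-Weyman technique \cite[Chapter 5]{weyman}.

\begin{prop}\label{koszul}
Let $0\to M\to V\tensor\O_X\to\E\to0$ be an exact sequence of vector bundles on a projective variety $X$, let $A$ be a line bundle, and let $p\geq0$. Suppose that
$$H^a(X,\wedge^jM\tensor A)=0\qquad\text{for } a\geq1,\quad 0\leq j\leq a+p.$$
Then the graded $S$-module $P=\bigoplus_{\ell\geq0}H^0(X,A\tensor\Sym^\ell\E)$ has $\Tor_i^S(P,\Bbbk)_j=0$ for $i\leq p$, $j\neq i$. In particular, $P$ is generated by $P_0$.
\end{prop}

\begin{proof}
Tensor with $A$ the exact Koszul complexes
\begin{gather*}
\cdots\to\wedge^2M\tensor S_{\ell-2}\to M\tensor S_{\ell-1}\to\O_X\tensor S_\ell\to\Sym^\ell\E\to0,\\
0\to\wedge^jM\to\wedge^jV\tensor\O_X\to\wedge^{j-1}V\tensor\E\to\cdots\to\Sym^j\E\to0.
\end{gather*}
As $H^{a+j}(\wedge^jM\tensor A)=0$ for $a\geq1$ and $j\geq0$, the first shows that $A\tensor\Sym^\ell\E$ has no higher cohomology for $\ell\geq0$. The second is therefore an acyclic resolution of $\wedge^jM\tensor A$. Its global sections form the degree $j$ part of the Koszul complex of $P$, so
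\begin{equation}\label{tor}
\Tor_i^S(P,\Bbbk)_j=H^{j-i}(X,\wedge^jM\tensor A).
\end{equation}
This is zero if $j<i$, and is zero by hypothesis if $j>i$ and $i\leq p$.
\end{proof}

\begin{notterm}\label{notation}
Regard $S$ as the ring of polynomial functions on $V^*$, and let $\widehat C\subset V^*$ be the affine cone over $C$. It spans $V^*$. For $m\geq0$, let $J_m\subset S$ be the ideal of polynomials vanishing at every sum of $m$ vectors of $\widehat C$. Thus
$$J_0=S_+\ \supseteq\ J_1=I_C\ \supseteq\ J_2=I_{\Sigma_1}\ \supseteq\ \cdots.$$

Now fix $m\geq1$ and $p\geq0$, and assume through Corollary~\ref{quotient} that
$$\deg(L)\geq 2g+2m-1+p.$$
We use the following objects.
\begin{itemize}
\item $X$ is the $m$-th symmetric product of $C$, whose points are the effective divisors $\xi$ of degree $m$, and $q:C^m\to X$ is the quotient map.
\item For a line bundle $B$ on $C$, $\E_B$ is the tautological rank $m$ bundle on $X$, with fibers $H^0(\xi,B|_\xi)$. We write $\E=\E_L$.
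\item Every $L(-\xi)$ is nonspecial, so $V\tensor\O_X\to\E$ is onto. Its kernel $M$ has fibers $H^0(C,L(-\xi))$ and rank $r=\deg(L)-g+1-m$.
\item $A=\det\E_\O\tensor\det\E$ and $P=\bigoplus_{\ell\geq0}H^0(X,A\tensor\Sym^\ell\E)$.
\item $\delta:A\to\Sym^m\E$ is the determinant of the multiplication $\E_\O\tensor\E\to\E$:
$$(a_1\wedge\cdots\wedge a_m)\tensor(s_1\wedge\cdots\wedge s_m)\longmapsto\det(a_is_j).$$
\end{itemize}
\end{notterm}

The fiber of $\Sym^\ell\E$ at $\xi$ consists of the forms of degree $\ell$ on the span $\E_\xi^*\subset V^*$ of $\xi$. Write $\xi=x_1+\cdots+x_m$, with repetitions allowed, and let $v_h\in\widehat C$ be a nonzero vector over $x_h$. The linear form $a_is_j$ takes the value $\sum_ha_i(x_h)u_hs_j(v_h)$ at $\sum_h u_hv_h$. Hence
\begin{equation}\label{det}
\det(a_is_j)\Bigl(\sum_h u_hv_h\Bigr)=\det\bigl(a_i(x_h)\bigr)\det\bigl(s_j(v_h)\bigr)\,u_1\cdots u_m.
\end{equation}
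When $\xi$ is reduced, the $u_h$ are coordinates on $\E_\xi^*$ and $\delta(A_\xi)$ is spanned by $u_1\cdots u_m$. For $m=2$, this is the quadric which cuts out $\xi$ on its secant line.

\begin{lemma}\label{local}
The map $\delta$ is nonzero on every fiber, and $\det\E_\O$ is a direct summand of $q_*\O_{C^m}$.
\end{lemma}

\begin{proof}
Given $\xi\in X$, choose a rational function $t$ on $C$ which is regular and unramified at the points of $\xi$ and takes distinct values at distinct points of $\xi$. Then $1,t,\dots,t^{m-1}$ is a frame for $\E_\O$ near $\xi$.

After trivializing $L|_\xi$, the space $\delta(A_\xi)$ is spanned by the determinant of the matrix of linear forms $(t^{i+j})_{0\leq i,j<m}$. Evaluate at the functional which extracts the coefficient of $t^{m-1}$ in our basis. The resulting matrix has ones on the antidiagonal and zeros above it, so the determinant is nonzero.

The map $\det\E_\O\to q_*\O_{C^m}$ given by $a_1\wedge\cdots\wedge a_m\mapsto\det(a_i(x_h))$ sends $1\wedge t\wedge\cdots\wedge t^{m-1}$ to $\prod_{i<j}(t(x_j)-t(x_i))$. Near $q^{-1}(\xi)$, this product is a reduced equation for the union of the diagonals. An alternating function vanishes on the diagonals, and so equals this product times a symmetric function. Thus $\det\E_\O$ is isomorphic to the sheaf of alternating functions, which is a summand of $q_*\O_{C^m}$.
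\end{proof}

\section{Main Result}

We verify the hypothesis of Proposition~\ref{koszul} (Proposition~\ref{vanishing}), use it to identify $P(-m)$ with $J_{m-1}/J_m$ (Corollary~\ref{quotient}), and then assemble these quotients (Theorem~\ref{main}).

\begin{prop}\label{vanishing}
In the setting of \ref{notation}, $H^a(X,\wedge^jM\tensor A)=0$ for $a\geq1$ and $0\leq j\leq a+p$.
\end{prop}

\begin{proof}
We may assume $j\leq r$. Put $b=r-j$. The bound on $\deg(L)$ gives
\begin{equation}\label{count}
a+b\ \geq\ r-p\ \geq\ g+m.
\end{equation}
Since $\det\E=\det M^*$, we have $\wedge^jM\tensor A=\wedge^bM^*\tensor\det\E_\O$. By Lemma~\ref{local}, this is a summand of $(M^*)^{\tensor b}\tensor q_*\O_{C^m}$. As $q$ is finite, it is enough to show that $H^a(C^m,(q^*M^*)^{\tensor b})=0$.

On $C^m\times C^b$, with points $(x,y)$ and projections $\pi_1,\pi_2$, consider the divisor $D=\sum_{h,i}\{x_h=y_i\}$ and the line bundle
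$$\G=\pi_2^*\bigl((K_C\tensor L^{-1})^{\boxtimes b}\bigr)\tensor\O(D).$$
We compute its cohomology using each projection in turn.

If $b=1$, then $\pi_{1*}(\pi_2^*L(-D))=q^*M$ and $R^1\pi_{1*}(\pi_2^*L(-D))=0$. By Serre duality along the fibers, the only direct image of $\G$ is $R^1\pi_{1*}\G=q^*M^*$. For arbitrary $b$, the K\"unneth formula then shows that the only direct image is $R^b\pi_{1*}\G=(q^*M^*)^{\tensor b}$. Therefore
$$H^a(C^m,(q^*M^*)^{\tensor b})=H^{a+b}(C^m\times C^b,\G).$$

On the fiber of $\pi_2$ over $y$, the bundle $\G$ is $\O_C(y_1+\cdots+y_b)^{\boxtimes m}$. This has no higher cohomology unless $y_1+\cdots+y_b$ is special, that is, contained in a canonical divisor. The closed set $W\subset C^b$ of such $y$ has dimension at most $g-1$ (and is empty if $g=0$), because $|K_C|=\P^{g-1}$ and each canonical divisor accounts for finitely many $y$. By base change, $R^t\pi_{2*}\G$ is supported on $W$ for $t\geq1$, and is zero for $t>m$.

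Now let $s+t=a+b$ with $0\leq t\leq m$. If $t=0$, then $s>b=\dim C^b$. If $t\geq1$, then $s\geq g>\dim W$ by \eqref{count}. In both cases $H^s(C^b,R^t\pi_{2*}\G)=0$, and the Leray spectral sequence gives $H^{a+b}(\G)=0$.
\end{proof}

The link with the equations of secant varieties is elementary.

\begin{lemma}\label{polarize}
There is a homomorphism of graded $S$-modules $J_{m-1}\to P(-m)$ which has kernel $J_m$ and is surjective in degree $m$.
\end{lemma}

\begin{proof}
Let $\rho:S\to\bigoplus_\ell H^0(X,\Sym^\ell\E)$ be the ring homomorphism which restricts a form to each span $\E_\xi^*$. The reduced divisors are dense in $X$, so $\ker\rho=J_m$.

Multiplication by a nonzero form is injective. By Lemma~\ref{local}, multiplication by $\delta$ therefore makes $A\tensor\Sym^{\ell-m}\E$ (read as zero if $\ell<m$) a subsheaf of $\Sym^\ell\E$ with locally free quotient $Q_\ell$. In this way $P(-m)$ is a submodule of the target of $\rho$. Let $f\in J_{m-1}$ have degree $\ell$. For reduced $\xi$, the polynomial $f(\sum u_hv_h)$ vanishes on each hyperplane $u_h=0$, and so is divisible by $u_1\cdots u_m$. By \eqref{det}, the image of $\rho(f)$ in $Q_\ell$ vanishes on a dense open set, hence everywhere. Thus $\rho(J_{m-1})\subset P(-m)$.

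It remains to lift a section $\sigma\in P_0=H^0(X,A)$. The product of the two determinants on the right of \eqref{det} defines a map $q^*A\to L^{\boxtimes m}$. It carries $q^*\sigma$ to some $T\in H^0(C^m,L^{\boxtimes m})=V^{\tensor m}$, which we view as a multilinear form on $V^*$. Then \eqref{det} reads
$$\delta(\sigma)_\xi\Bigl(\sum u_hv_h\Bigr)=T(v_1,\dots,v_m)\,u_1\cdots u_m.$$
Both determinants are alternating in the index $h$. Hence $T$ is symmetric, and $T(v_1,\dots,v_m)=0$ whenever $v_1,\dots,v_m\in\widehat C$ are not distinct. Put $f(v)=T(v,\dots,v)/m!$. In the expansion of $f(\sum u_hv_h)$ every term with a repeated vector drops out, leaving
$$f\Bigl(\sum u_hv_h\Bigr)=T(v_1,\dots,v_m)\,u_1\cdots u_m.$$
Setting $u_m=0$ shows that $f\in J_{m-1}$. Comparing the last two displays at reduced $\xi$ shows that $\rho(f)=\delta(\sigma)$.
\end{proof}

\begin{cor}\label{quotient}
If $\deg(L)\geq 2g+2m-1+p$, then $J_{m-1}/J_m\cong P(-m)$, and
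$$\Tor_i^S(J_{m-1}/J_m,\Bbbk)_j=0\qquad\text{for } i\leq p,\quad j\neq i+m.$$
\end{cor}

\begin{proof}
By Proposition~\ref{vanishing}, Proposition~\ref{koszul} applies to $P$. So $P(-m)$ satisfies the stated vanishing and is generated in degree $m$. The map of Lemma~\ref{polarize} is onto in degree $m$, hence onto.
\end{proof}

\begin{thm}\label{main}
Let $C\subset\P^n$ be a smooth curve of genus $g$ embedded by a complete linear system $|L|$, and let $k,p\geq0$. If $\deg(L)\geq 2g+2k+1+p$, then $\Sigma_k$ satisfies $N_{k+2,p}$. In particular, $\Sigma_1$ satisfies $N_{3,p}$ if $\deg(L)\geq 2g+3+p$.
\end{thm}

\begin{proof}
The coordinate ring $S/J_{k+1}$ of $\Sigma_k$ has a filtration with quotients $S/J_0=\Bbbk$ and $J_{m-1}/J_m$ for $1\leq m\leq k+1$. The first has $\Tor^S_i(\Bbbk,\Bbbk)=\wedge^iV$, concentrated in degree $i$, and Corollary~\ref{quotient} applies to each of the others. The long exact sequences of $\Tor$ give
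$$\Tor_i^S(S/J_{k+1},\Bbbk)_j=0\qquad\text{for } i\leq p,\quad j>i+k+1.$$

On the other hand, let $f\in J_{k+1}$ be a form of degree $e\leq k+1$. Then $f(u_1v_1+\cdots+u_ev_e)=0$ for all $v_h\in\widehat C$. Taking the coefficient of $u_1\cdots u_e$, we see that the symmetric multilinear form associated to $f$ vanishes on $\widehat C^{\,e}$. As $\widehat C$ spans $V^*$, we get $f=0$. Thus $J_{k+1}$ is zero in degrees below $k+2$. The lowest degree of a generator rises at each step of a minimal free resolution, so $\Tor_i^S(S/J_{k+1},\Bbbk)_j=0$ also for $i\geq1$, $j<i+k+1$.
\end{proof}

\begin{remark}\label{normal}
Under the same hypothesis, $S/J_{k+1}=\bigoplus_\ell H^0(\Sigma_k,\O_{\Sigma_k}(\ell))$, so the theorem holds in either convention of Remark~\ref{definition}. The equality amounts to $\operatorname{depth}S/J_{k+1}\geq2$. For $m=1$, Corollary~\ref{quotient} says that $S/J_1=\bigoplus_\ell H^0(C,L^\ell)$, which has depth $2$. For $2\leq m\leq k+1$, formula \eqref{tor} bounds the projective dimension of $J_{m-1}/J_m$ by $r=n+1-m$, so its depth is at least $m$ by the Auslander-Buchsbaum formula. An extension of modules of depth at least $2$ again has depth at least $2$.
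\end{remark}

\section{Acknowledgments}
The main debt of this note is to \cite{enp}, where Proposition~\ref{vanishing} is proved by an argument inspired by Rathmann \cite{rathmann}. Dualizing so as to exploit $h^0(K_C)=g$ goes back to Green \cite{green}. The device of computing the cohomology of kernel bundles through the two projections of a product is borrowed from work on the gonality conjecture; see \cite{np} and \cite[Proposition 3.4]{ap}. The description of $A$ as a product of two determinants, and the interpretation of its sections as equations of a secant variety, can be found in \cite{ap}. Green's theorems are also extended to symmetric products in the recent preprint \cite{nw}, with which we have not been able to make a detailed comparison.

\end{document}
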